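\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{lmodern,microtype,geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Toep}{\mathcal{T}_r(\NN^n,\sigma_\Theta)}
\newcommand{\kmsb}{\ensuremath{\mathrm{KMS}_\beta}}
\newcommand{\braket}[2]{\langle #1\,|\,#2\rangle}

\title[Equilibrium via positive definite kernels]{Equilibrium on Toeplitz noncommutative tori\\ via positive definite kernels}
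\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Afsar, Laca, Ramagge and Sehnem proved that the \kmsb{} states of a Toeplitz noncommutative torus correspond to the probability measures on a classical torus, and they computed the extremal ones. We give a short proof of their theorem that takes place entirely on $\ell^2(\NN^n)$. A geometric series turns a positive definite kernel on $\NN^n$ into an equilibrium state, a finite alternating sum recovers the kernel from the state, and the Herglotz--Bochner theorem identifies the kernels with measures. No universal property, no reconstruction from a corner and no structure theory of noncommutative tori is required.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be a real antisymmetric matrix of size $n$, and put
\[
\sigma_\Theta(a,b)\coloneqq e^{-\pi i\braket{a}{\Theta b}}\qquad (a,b\in\ZZ^n).
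\]
The twisted shifts $L_a\delta_w=\sigma_\Theta(a,w)\delta_{a+w}$, for $a\in\NN^n$, generate a $\Cst$-algebra $\Toep$ of operators on $\ell^2(\NN^n)$, called a \emph{Toeplitz noncommutative torus}. A vector $r\in[0,\infty)^n$ gives it the dynamics $\alpha^r_t(L_a)=e^{it\braket{a}{r}}L_a$.

Equilibrium states on Toeplitz extensions of noncommutative tori were computed by Brownlowe, Hawkins and Sims \cite{BHS} in dimension two. Afsar, an Huef, Raeburn and Sims \cite{AaHRS} treated higher dimensions when $\Theta$ has two diagonal blocks of zeros. The general case was settled by Afsar, Laca, Ramagge and Sehnem \cite[Theorem~5.1]{ALRS}. They showed that for $0<\beta<\infty$ the \kmsb{} simplex of $(\Toep,\alpha^r)$ is the simplex of probability measures on a torus $\TT^m$, where $m$ measures the degeneracy of $\Theta$ on the coordinates at which $r$ vanishes. They also expressed the extremal states by a finite Euler product. Their proof goes from \kmsb{} states to traces on a corner, then to traces on a smaller Toeplitz algebra, then to traces on a noncommutative torus, and finally to states of the center of that torus.

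The aim of this note is to prove the whole theorem, including the formula, without any of these intermediate algebras. We work instead with the numbers $\varphi(L_aL_b^*)$, viewed as a kernel on $\NN^n$. We quote only three textbook facts: the KMS condition can be tested on a dense subalgebra, the Schur product theorem, and the Herglotz--Bochner theorem.

Two of our steps adapt known ideas. The alternating sum in Lemma~\ref{lem:alternating} is a kernel version of the subinvariance relations of \cite{aHLRS} and \cite[Proposition~3.7]{AaHRS}, and the projection it expands also appears in \cite{ALRS}. The limit in Proposition~\ref{pro:symbols} is modelled on the perturbation argument of Laca and Neshveyev \cite[Theorem~2.1]{LN}, see also \cite[Section~3]{ALN}. What we add is a family of explicit, non-diagonal density matrices on $\ell^2(\NN^n)$ whose limits give every \kmsb{} state in one step.

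Section~\ref{sec:algebra} records how the shifts multiply. In Section~\ref{sec:dynamics} we show that the KMS condition amounts to a support condition on a single function on $\ZZ^n$, and in Section~\ref{sec:kernels} we determine which functions occur. The theorem is stated and deduced in Section~\ref{sec:main}. In Section~\ref{sec:comparison} we compare the argument with the earlier ones.

\section{Toeplitz noncommutative tori}\label{sec:algebra}

Write $\sigma=\sigma_\Theta$, and let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$. The function $\sigma$ is a bicharacter with $\sigma(a,a)=1$ and $\sigma(b,a)=\overline{\sigma(a,b)}$, so
\begin{equation}\label{eq:shift}
\sigma(a+w,b+w)=\sigma(a-b,w)\,\sigma(a,b).
\end{equation}
For $a,b\in\NN^n$, the definition of the isometries $L_a$ gives $L_aL_b=\sigma(a,b)L_{a+b}$ and
\begin{equation}\label{eq:entries}
L_aL_b^*\,\delta_{b+w}=\sigma(a-b,w)\,\delta_{a+w}\quad(w\in\NN^n),
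\qquad L_aL_b^*\,\delta_u=0\quad(u\notin b+\NN^n).
\end{equation}
In particular, $L_aL_a^*$ is the projection onto $\ell^2(a+\NN^n)$. We shall use the characters
\[
\chi_j(g)\coloneqq\sigma(g,e_j)^2=e^{2\pi i\braket{\Theta g}{e_j}}\qquad(g\in\ZZ^n,\ 1\le j\le n).
\]

\begin{lemma}\label{lem:products}
Let $a,b\in\NN^n$ and $e=e_j$. Then
\begin{enumerate}
\item $L_aL_{b+e}^*L_e=\sigma(e,b)\,L_aL_b^*$;
\item $L_aL_b^*L_e=\chi_j(a-b)\,L_eL_aL_b^*$ if $b_j=0$.
\end{enumerate}
The monomials $L_aL_b^*$ span the $*$-algebra generated by $L_{e_1},\ldots,L_{e_n}$, which is dense in $\Toep$.
\end{lemma}

\begin{proof}
Part (1) holds because $L_{b+e}^*=\sigma(e,b)L_b^*L_e^*$. If $b_j=0$, both $L_aL_b^*L_e$ and $L_eL_aL_b^*$ kill $\delta_u$ for $u\notin b+\NN^n$. By \eqref{eq:entries} they send $\delta_{b+w}$ to multiples of $\delta_{a+w+e}$, with coefficients $\sigma(e,b+w)\sigma(a-b,w+e)$ and $\sigma(a-b,w)\sigma(e,a+w)$ respectively. The ratio is $\sigma(a-b,e)^2$, which proves (2). Thus the span of the monomials is stable under left and right multiplication by each $L_{e_j}$. It is self-adjoint and contains $1$, so the last assertion follows.
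\end{proof}

\section{Dynamics and the KMS condition}\label{sec:dynamics}

Fix $0<\beta<\infty$ and $r\in[0,\infty)^n$. The dynamics $\alpha^r$ is implemented by the unitaries $\delta_w\mapsto e^{it\braket{w}{r}}\delta_w$. A state $\varphi$ is \kmsb{} if
\begin{equation}\label{eq:kms}
\varphi(AB)=\varphi(B\alpha^r_{i\beta}(A))
\end{equation}
for all analytic $A$ and all $B$. It is enough to test this on a dense $\alpha^r$-invariant $*$-subalgebra of analytic elements \cite[Proposition~8.12.3]{Ped}, and we use the span of the monomials.

Order the coordinates so that $r=(r_1,\ldots,r_k,0_d)$, where $r_1,\ldots,r_k>0$ and $n=k+d$. We allow $k=0$ and $d=0$. Put
\[
\kappa_j\coloneqq e^{-\beta r_j},\qquad\text{so that $\kappa_j<1$ for $j\le k$ and $\kappa_j=1$ for $j>k$.}
\]
We use multi-index notation, as in $\kappa^a=\prod_j\kappa_j^{a_j}$. Let $\Theta_d$ be the lower right $d\times d$ block of $\Theta$, and identify $\ZZ^d$ with $0_k\times\ZZ^d$. The \emph{degeneracy index} of $\Theta_d$, as defined in \cite{ALRS}, is the rank $m$ of the group
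\begin{align*}
H&\coloneqq\{x\in\ZZ^d\mid\braket{x}{\Theta_dy}\in\ZZ\text{ for all }y\in\ZZ^d\}\\
&\phantom{:}=\{g\in\ZZ^n\mid g_j=0\text{ for }j\le k,\text{ and }\chi_j(g)=1\text{ for }j>k\}.
\end{align*}

To a function $F\colon\ZZ^n\to\CC$ we attach the kernel
\[
K_F(a,b)\coloneqq\sigma(a,b)F(a-b)\qquad(a,b\in\NN^n).
\]
A kernel $K$ is \emph{positive definite} if $\sum_{a,b}\xi_a\overline{\xi_b}K(a,b)\ge0$ for every finitely supported family of scalars $\xi_a$. In that case $|K(a,b)|^2\le K(a,a)K(b,b)$.

\begin{definition}
A state $\varphi$ of $\Toep$ has \emph{symbol} $F\colon\ZZ^n\to\CC$ if
\begin{equation}\label{eq:symbol}
\varphi(L_aL_b^*)=\kappa^{(a+b)/2}K_F(a,b)\qquad(a,b\in\NN^n).
\end{equation}
\end{definition}

When this holds, $\varphi$ and $F$ determine each other, $F(0)=1$, and $F(-g)=\overline{F(g)}$.

\begin{lemma}\label{lem:alternating}
Suppose a state $\varphi$ has symbol $F$. For $S\subseteq\{1,\ldots,n\}$ let
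\[
F_S(g)\coloneqq F(g)\prod_{j\in S}\big(1-\kappa_j\chi_j(g)\big).
\]
Then $K_{F_S}$ is positive definite.
\end{lemma}

\begin{proof}
For $a,b,w\in\NN^n$, equations \eqref{eq:symbol} and \eqref{eq:shift} give
\[
\varphi(L_aL_wL_w^*L_b^*)=\sigma(a-b,w)\,\varphi(L_{a+w}L_{b+w}^*)=\kappa^w\sigma(a-b,w)^2\,\varphi(L_aL_b^*).
\]
Write $e_J=\sum_{j\in J}e_j$, and apply this to each term of the projection
\[
Q\coloneqq\prod_{j\in S}(1-L_{e_j}L_{e_j}^*)=\sum_{J\subseteq S}(-1)^{|J|}L_{e_J}L_{e_J}^*.
\]
The result is $\varphi(L_aQL_b^*)=\kappa^{(a+b)/2}K_{F_S}(a,b)$. Hence, with $Y=\sum_a\xi_a\kappa^{-a/2}L_a$, we have $\sum_{a,b}\xi_a\overline{\xi_b}K_{F_S}(a,b)=\varphi(YQY^*)\ge0$.
\end{proof}

\begin{proposition}\label{pro:kms}
A state of $\Toep$ is \kmsb{} for $\alpha^r$ if and only if it has a symbol that vanishes off $H$.
\end{proposition}

\begin{proof}
We start with the usual reduction to generators, cf.\ \cite[Section~1]{ALN}. For $A=L_{e_j}$, condition \eqref{eq:kms} reads
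\begin{equation}\label{eq:generators}
\varphi(L_{e_j}X)=\kappa_j\,\varphi(XL_{e_j})\qquad\text{for every monomial }X.
\end{equation}
Taking complex conjugates gives the condition for $A=L_{e_j}^*$. The analytic elements $A$ that satisfy \eqref{eq:kms} for all $B$ form an algebra. So, by Lemma~\ref{lem:products}, a state $\varphi$ is \kmsb{} exactly when \eqref{eq:generators} holds for all $j$.

Define $M$ by $\varphi(L_aL_b^*)=\kappa^{(a+b)/2}\sigma(a,b)M(a,b)$, and write $e=e_j$. We split the monomials $X$ into the two types of Lemma~\ref{lem:products}.

For $X=L_aL_{b+e}^*$, the two sides of \eqref{eq:generators} are
\[
\sigma(e,a)\varphi(L_{a+e}L_{b+e}^*)=C\,M(a+e,b+e)\quad\text{and}\quad\kappa_j\sigma(e,b)\varphi(L_aL_b^*)=C\,M(a,b),
\]
where $C=\kappa_j\kappa^{(a+b)/2}\sigma(e,b)\sigma(a,b)\neq0$. Taken over all $j$, these instances of \eqref{eq:generators} say that $M(a,b)$ depends only on $a-b$, that is, that $\varphi$ has a symbol $F$. Assume from now on that it does.

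For $X=L_aL_b^*$ with $b_j=0$, put $g=a+e-b$. Then $XL_e=\chi_j(g)L_eX$, and $\varphi(L_eX)$ equals $F(g)$ times a nonzero scalar. The vectors $g$ that arise are those with $g_j>0$. So the remaining instances of \eqref{eq:generators} say that
\begin{equation}\label{eq:boundary}
\big(1-\kappa_j\chi_j(g)\big)F(g)=0\qquad\text{whenever }g_j>0.
\end{equation}

If $g\in H$ and $g_j>0$, then $j>k$ and $\kappa_j=\chi_j(g)=1$. Thus \eqref{eq:boundary} holds if $F$ vanishes off $H$. Conversely, assume \eqref{eq:boundary} and let $F(g)\neq0$, so that also $F(-g)\ne0$. For $j\le k$ we have $\kappa_j<1$, so \eqref{eq:boundary} applied to $\pm g$ forces $g_j=0$. For $j>k$ we have $F_{\{j\}}(0)=0$. The kernel $K_{F_{\{j\}}}$ then has zero diagonal, and it is positive definite by Lemma~\ref{lem:alternating}, so it vanishes. This forces $\chi_j(g)=1$. Hence $g\in H$.
\end{proof}

\section{\texorpdfstring{\kmsb{}}{KMS} states and positive definite kernels}\label{sec:kernels}

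Let $\mathcal P$ be the set of functions $f\colon\ZZ^n\to\CC$ such that $f$ vanishes off $H$, $f(0)=1$, and $K_f$ is positive definite. We show that the symbols of \kmsb{} states differ from these functions by the nowhere vanishing Euler product
\[
E(g)\coloneqq\prod_{j=1}^k\frac{1-\kappa_j}{1-\kappa_j\chi_j(g)}.
\]

\begin{proposition}\label{pro:symbols}
The symbols of the \kmsb{} states of $(\Toep,\alpha^r)$ are exactly the pointwise products $Ef$ with $f\in\mathcal P$.
\end{proposition}

\begin{proof}
Let $F$ be the symbol of a \kmsb{} state. Then $F/E$ takes the value $1$ at $0$ and is a positive multiple of $F_{\{1,\ldots,k\}}$. So $F/E\in\mathcal P$ by Lemma~\ref{lem:alternating} and Proposition~\ref{pro:kms}.

Conversely, let $f\in\mathcal P$ and $s\in(0,1)^n$. For a bounded operator $X$ on $\ell^2(\NN^n)$, write $X\delta_v=\sum_uX_{u,v}\delta_u$ and define
\begin{equation}\label{eq:psi}
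\psi_s(X)\coloneqq\Big(\prod_{j=1}^n(1-s_j)\Big)\sum_{u,v\in\NN^n}s^{(u+v)/2}K_f(u,v)\,X_{u,v}.
\end{equation}
The series converges absolutely because $|K_f|\le1$, and $\psi_s(1)=1$ because $K_f(u,u)=1$. By the Schur product theorem, the entrywise product of two positive definite kernels is positive definite. So $K_f(u,v)X_{u,v}$ is positive definite when $X\ge0$, and then $\psi_s(X)\ge0$. Thus $\psi_s$ is a state.

By \eqref{eq:entries}, the nonzero entries of $L_aL_b^*$ are the numbers $\sigma(a-b,w)$ at the positions $(a+w,b+w)$, for $w\in\NN^n$. By \eqref{eq:shift}, the value of $K_f$ at such a position is $\sigma(a-b,w)K_f(a,b)$. Therefore
\begin{align*}
\psi_s(L_aL_b^*)&=s^{(a+b)/2}K_f(a,b)\Big(\prod_{j=1}^n(1-s_j)\Big)\sum_{w\in\NN^n}s^w\sigma(a-b,w)^2\\
&=s^{(a+b)/2}K_f(a,b)\prod_{j=1}^n\frac{1-s_j}{1-s_j\chi_j(a-b)}.
\end{align*}
If $a-b\notin H$, this is zero. If $a-b\in H$, the factors with $j>k$ are identically $1$. In both cases the expression tends to $\kappa^{(a+b)/2}K_{Ef}(a,b)$ as $s\to\kappa$. Since states have norm one and the monomials have dense span, the restrictions of the $\psi_s$ to $\Toep$ converge weak* to a state with symbol $Ef$. This state is \kmsb{} by Proposition~\ref{pro:kms}.
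\end{proof}

It remains to describe $\mathcal P$. By the definition of $H$,
\begin{equation}\label{eq:signs}
\sigma(h,x)\in\{-1,1\}\qquad(h\in H,\ x\in\ZZ^d).
\end{equation}
So $\sigma$ is symmetric on $H$, and we remove it by the standard quadratic change of signs. Fix any basis $\eta_1,\ldots,\eta_m$ of $H$. For $h=\sum_ic_i\eta_i$ put
\[
c(h)\coloneqq(c_1,\ldots,c_m),\qquad\varepsilon(h)\coloneqq\prod_{i<j}\sigma(\eta_i,\eta_j)^{c_ic_j}\in\{-1,1\}.
\]
If also $h'=\sum_ic_i'\eta_i$, then $\sigma(h,h')=\prod_{i<j}\sigma(\eta_i,\eta_j)^{c_ic_j'-c_jc_i'}$. Comparing exponents modulo $2$ gives
\begin{equation}\label{eq:epsilon}
\sigma(h,h')=\varepsilon(h)\,\varepsilon(h')\,\varepsilon(h-h').
\end{equation}

Let $M_1(\TT^m)$ denote the space of probability measures on $\TT^m$, where $\TT^0$ is a point. The Herglotz--Bochner theorem \cite[\S1.4]{Rud} says that $\hat\mu(c)\coloneqq\int_{\TT^m}z^c\,d\mu(z)$ defines a bijection $\mu\mapsto\hat\mu$ from $M_1(\TT^m)$ onto the set of functions $\phi$ on $\ZZ^m$ such that $\phi(0)=1$ and the kernel $\phi(c-c')$ is positive definite.

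\begin{lemma}\label{lem:bochner}
For $\mu\in M_1(\TT^m)$, let $f_\mu(h)\coloneqq\varepsilon(h)\hat\mu(c(h))$ for $h\in H$, and let $f_\mu$ vanish off $H$. Then $\mu\mapsto f_\mu$ is a bijection of $M_1(\TT^m)$ onto $\mathcal P$.
\end{lemma}

\begin{proof}
Suppose $f$ vanishes off $H$. Then $K_f$ is block diagonal, with one block for each coset of $H$ that meets $\NN^n$. By \eqref{eq:shift} and \eqref{eq:epsilon}, the block of the coset $w+H$ is
\[
K_f(w+h,w+h')=\zeta(h)\,\overline{\zeta(h')}\,(\varepsilon f)(h-h'),\qquad\text{where }\zeta(h)\coloneqq\varepsilon(h)\sigma(h,w)\in\TT.
\]
Every finite subset of $H$ is moved into $\NN^n$ by a suitable $w$. So $K_f$ is positive definite on $\NN^n$ if and only if $(\varepsilon f)(h-h')$ is positive definite on $H\cong\ZZ^m$. Now apply the Herglotz--Bochner theorem to $\varepsilon f$.
\end{proof}

\section{The main theorem}\label{sec:main}

We can now read off \cite[Theorem~5.1]{ALRS}. The noncommutative torus $\mathcal A_{\Theta_d}$ enters its statement only to describe a sign. We write $v_x$, $x\in\ZZ^d$, for the canonical unitaries of $\mathcal A_{\Theta_d}$, which satisfy $v_xv_y=\sigma(x,y)v_{x+y}$.

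\begin{thm}[Afsar--Laca--Ramagge--Sehnem]\label{thm:main}
Let $\Theta$ be a real antisymmetric $n\times n$ matrix, let $r=(r_1,\ldots,r_k,0_d)$ with $r_1,\ldots,r_k>0$, and let $0<\beta<\infty$. Let $m$ be the degeneracy index of $\Theta_d$ and let $\eta_1,\ldots,\eta_m$ be any basis of $H$. There is an affine weak* homeomorphism $\mu\mapsto\varphi_{\beta,\mu}$ from $M_1(\TT^m)$ onto the \kmsb{} simplex of $(\Toep,\alpha^r)$ with the following property. For $p,q\in\NN^k\times0_d$ and $x,y\in0_k\times\NN^d$, the value $\varphi_{\beta,\mu}(L_pL_xL_y^*L_q^*)$ is zero unless $p=q$ and $x-y\in H$, and in that case
\begin{equation}\label{eq:main}
\varphi_{\beta,\mu}(L_pL_xL_y^*L_p^*)=\lambda_{x,y}\Big(\int_{\TT^m}z^c\,d\mu(z)\Big)\prod_{j=1}^k\frac{e^{-\beta r_jp_j}(1-e^{-\beta r_j})}{1-e^{-\beta r_j+2\pi i\braket{\Theta(x-y)}{e_j}}}.
\end{equation}
Here $x-y=\sum_ic_i\eta_i$, and $\lambda_{x,y}\in\{-1,1\}$ is determined by $v_xv_y^*=\lambda_{x,y}\,v_{\eta_1}^{c_1}\cdots v_{\eta_m}^{c_m}$. The extremal \kmsb{} states are the images $\varphi_{\beta,z}$ of the point masses at $z\in\TT^m$, for which the integral in \eqref{eq:main} is $z^c$.
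\end{thm}

\begin{proof}
Let $\varphi_{\beta,\mu}$ be the state with symbol $Ef_\mu$. By Propositions~\ref{pro:kms} and~\ref{pro:symbols} and Lemma~\ref{lem:bochner}, the map $\mu\mapsto\varphi_{\beta,\mu}$ is a bijection onto the \kmsb{} states. Each $\varphi_{\beta,\mu}(L_aL_b^*)$ is a fixed multiple of a moment of $\mu$, so the map is affine and weak* continuous. It is a homeomorphism because $M_1(\TT^m)$ is compact, and as an affine bijection it matches point masses with extremal states.

We have $L_pL_xL_y^*L_q^*=\sigma(p,x)\overline{\sigma(q,y)}L_{p+x}L_{q+y}^*$. By \eqref{eq:symbol}, $\varphi_{\beta,\mu}$ vanishes on this element unless $p+x-q-y\in H$, that is, unless $p=q$ and $h\coloneqq x-y\in H$. In that case \eqref{eq:shift} shows that the value is
\[
\sigma(p,h)\,\kappa^p\,\sigma(x+p,y+p)\,E(h)f_\mu(h)=\sigma(x,y)\varepsilon(h)\,\hat\mu(c)\,\kappa^pE(h).
\]
This is \eqref{eq:main} with $\lambda_{x,y}=\sigma(x,y)\varepsilon(h)$, which is a sign by \eqref{eq:signs} since $\sigma(x,y)=\sigma(h,y)$. It is the sign in the statement because $v_xv_y^*=\overline{\sigma(x,y)}\,v_h$ and $v_{\eta_1}^{c_1}\cdots v_{\eta_m}^{c_m}=\varepsilon(h)v_h$.
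\end{proof}

\begin{remark}
In \cite{ALRS} the basis is $\eta_i=a_ip_i$, made of multiples of vectors from a basis of $\ZZ^d$. Our $v_xv_y^*$, $v_{\eta_i}$ and $\lambda_{x,y}$ are written there as $\pi(L_xL_y^*)$, $U_{a_ip_i}$ and $\lambda_{x-y}$, and $\sigma(x,y)\varepsilon(x-y)$ is the scalar displayed at the end of the proof of \cite[Theorem~5.1]{ALRS}. One may instead read $U_{a_ip_i}$ as an ordered product of powers of the standard generators. This changes each $v_{\eta_i}$ by a phase. The scalar then need not be a sign, but \eqref{eq:main} still holds after a rotation of $\TT^m$.
\end{remark}

The description of \kmsb{} states by traces in \cite[Proposition~4.2]{ALRS}, which is a step in the original proof, now becomes a consequence.

\begin{corollary}
There is an affine weak* homeomorphism $\tau\mapsto\varphi$ from the tracial states of $\mathcal T_r(\NN^d,\sigma_{\Theta_d})$ onto the \kmsb{} states of $(\Toep,\alpha^r)$, given by
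\[
\varphi(L_pL_xL_y^*L_q^*)=\delta_{p,q}\,e^{-\beta\braket{p}{r}}E(x-y)\,\tau(L_xL_y^*).
\]
\end{corollary}

\begin{proof}
Tracial states are the \kmsb{} states of the trivial dynamics. Apply Theorem~\ref{thm:main} to $(\Theta_d,0_d)$ and to $(\Theta,r)$, which have the same group $H$, and compare the formulas.
\end{proof}

\section{Comparison with other approaches}\label{sec:comparison}

The only earlier proofs of Theorem~\ref{thm:main} that we know are the main one in \cite{ALRS} and the variant in \cite[Section~7]{ALRS}. The main one has three substantial parts.

First, $\Toep$ is identified with the Nica--Toeplitz algebra of a product system, using the uniqueness theorem of Fowler and Raeburn \cite{FR}. This gives the universal property by which traces are pulled back from $\mathcal A_{\Theta_d}$. Here the states $\psi_s$ are defined on all bounded operators on $\ell^2(\NN^n)$, so no homomorphism out of the Toeplitz algebra has to be constructed.

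Second, every \kmsb{} state is reconstructed as an infinite series from a trace on a corner, and the KMS condition for such a series is verified on pairs of monomials \cite[Lemma~3.5 and Proposition~3.6]{ALRS}. Here Proposition~\ref{pro:kms} treats necessity and sufficiency together, one generator at a time, and reconstruction is reduced to division by the function $E$.

Third, the center and the traces of $\mathcal A_{\Theta_d}$ are computed using an adapted basis of $\ZZ^d$, a compact group action and its spectral subspaces \cite[Lemma~4.4, Propositions~4.6 and~4.7]{ALRS}. Here Lemma~\ref{lem:bochner} takes the place of that analysis.

The variant in \cite[Section~7]{ALRS} obtains most of the second part from the general theory of \cite{ALN}, at the cost of building a second product system, and it still needs the other two parts. The general classifications for finite rank product systems \cite{Kak} and for twisted groupoids \cite{AS} offer further routes. Each would require identifying $\Toep$ with an algebra of the appropriate class and then computing the traces in terms of which the answer is expressed.

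Finally, the limit in Proposition~\ref{pro:symbols} differs from that of \cite{LN}, where the approximating states are KMS states for a perturbed dynamics. If we perturb $r$ to the strictly positive vector $r'$ with $e^{-\beta r_j'}=s_j$, then there is only one \kmsb{} state. It is the Gibbs state, given by \eqref{eq:psi} with $f$ supported at $0$, and its limit is the state corresponding to Haar measure. The off-diagonal entries of $K_f$ take $\psi_s$ out of equilibrium, and they are what lets the limit reach the whole simplex.

\end{document}
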